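\documentclass[12pt]{iopart}
\usepackage{amsfonts}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\def\bra#1{\langle #1\vert}
\def\ket#1{\vert #1\rangle}
\def\tfrac#1#2{{\textstyle\frac{#1}{#2}}}
\def\half{\tfrac12}
\def\Pf{{\rm Pf}}
\def\out{{\rm out}}

\begin{document}

\title{Exact solution of the null vector equations for four Ramond fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study chiral blocks of four Ramond fields of the $N{=}1$
superconformal algebra when one field lies in an arbitrary degenerate
representation $(p,q)$ and the other three are generic. By adding an
Ising fermion we first prove that a block of four Ramond fields is an
explicit algebraic combination of two Neveu-Schwarz blocks with
transformed weights. This gives all $pq$ solutions of the null vector
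equation as Pfaffian integrals of dimension $p+q-2$. We then show that
the equation is gauge equivalent to an explicit first order Fuchsian
system, the tensor product of two bidiagonal systems of sizes $p$ and
$q$. Known results for the $(1,2)$ representation appear as the
simplest case.
\end{abstract}

\maketitle

\section{Introduction}

A null vector in a representation of the symmetry algebra of a conformal
field theory leads to a differential equation for its chiral blocks
\cite{BPZ}. For the Virasoro algebra these equations are well
understood. They are solved by Coulomb gas integrals in the minimal
models \cite{DF}, and integrals of the same type describe a degenerate
field together with three arbitrary ones \cite{FL}.

The $N{=}1$ superconformal algebra has Neveu-Schwarz (NS) and Ramond (R)
fields \cite{FQS,BKT}, and the branch points of the supercurrent make the
latter harder to treat. The degenerate R representations are labelled by
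positive integers $(p,q)$ with $p-q$ odd. For the simplest, $(1,2)$,
Poghossian solved the equation for two R and two NS fields \cite{Pog},
and Fukuda and Hosomichi that for four R fields \cite{FH}. Giokas and
Watts \cite{GW} expressed the four-Ramond equation as a first order
$2\times2$ system built from a Clifford algebra of zero modes, and
identified its solutions with the even and odd chiral blocks. These
treatments rely on the form of the null vector at level one.

Other methods reach further but give different information. The
free-field integrals of \cite{MSS} require a neutrality condition on the
four weights. For general weights there are recursion relations for the
series expansion \cite{HJS,Such}, a conjectured instanton formula
\cite{BM}, and a recent numerical algorithm which writes the blocks as
infinite sums of products of Virasoro blocks \cite{CWYZ}.

In this paper we solve the four-Ramond null vector equation for every
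$(p,q)$, with no relation imposed on the other three weights. The general
solution is the integral formula \eref{eq:main}, and the equation itself
is equivalent to the first order system \eref{eq:fuchs}. The explicit
null vector is never needed. Both results come from an identity,
\eref{eq:RNS}, between R and NS blocks with arbitrary external weights.
Such an identity is suggested by permuting the masses in the conjecture
of \cite{BM}, but we have not found it stated or proved. Our proof
combines the two commuting Virasoro algebras of \cite{CPSS,Lash,BBFLT},
whose Ramond sector was studied in \cite{SS}, with a known symmetry of
Virasoro blocks.

The paper is arranged as follows. We first fix conventions, define the
blocks and obtain the general form of the null vector equation. We then
add the Ising model and use it to convert R blocks into NS blocks. Next
we evaluate these by free fields and derive the first order system.
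Finally we compare with results known by other methods.

\section{Representation theory}

The modes of $T(u)=\sum L_mu^{-m-2}$ generate a Virasoro algebra, and
those of $G(u)=\sum G_ru^{-r-3/2}$ satisfy
\begin{equation}
\fl
[L_m,G_r]=(\tfrac m2-r)G_{m+r}\;,\qquad
\{G_r,G_s\}=2L_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0}\;.
\end{equation}
We label highest weights by a momentum $x$ and put
\begin{equation}
c=\frac{15}2-3t-\frac3t\;,\qquad \rho=1-t\;,\qquad
h(x)=\frac{x^2-\rho^2}{8t}\;.
\end{equation}
Parameters are called generic if they avoid a countable union of proper
analytic subsets. We take $t$ generic throughout.

\subsection{NS representations}

Let $\cM$ be the NS Verma module generated by a state $\ket x$ of weight
$h(x)$. We take $x$ generic, so that $\cM$ is irreducible. It carries the
bilinear form with $L_m^\dagger=L_{-m}$, $G_r^\dagger=G_{-r}$ and
$\langle x|x\rangle=1$. The state $\ket x$ may be bosonic or fermionic,
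and we write $e=0$ or $1$ for its parity.

\subsection{R representations}

An R field of momentum $x_\alpha$ has $G_0$ eigenvalue and weight
\begin{equation}
\lambda_\alpha=\frac{x_\alpha}{\sqrt{8t}}\;,\qquad
h_\alpha=\lambda_\alpha^2+\frac c{24}=h(x_\alpha)+\frac1{16}\;.
\end{equation}
The representation $(p,q)$ has momentum $p-qt$. Its Verma module contains
a singular vector
\begin{equation}
\chi=(L_{-1}^{\,d}+\ldots)\ket\lambda\;,\qquad d=pq/2\;,
\label{eq:chi}
\end{equation}
where the dots stand for the other ordered monomials of level $d$
\cite{FQS,Dorr}.

\section{Chiral blocks}

We describe an operator product by the state it creates when the two
fields are at $1$ and $0$. This state is an infinite sum of homogeneous
components, and acting on it with a field at $u$ gives matrix elements
which are Laurent series in $1/u$. We write $\simeq$ for equality up to
terms whose matrix elements are polynomial in $u$, and take
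$\sqrt{u(u-1)}=u-\half+\ldots$.

We call a state $w$ a $T$-chain of weights $(\Delta_1,\Delta_0)$ if
\begin{equation}
u(u-1)\,T(u)\,w\simeq
\Big(\frac{\Delta_1}{u-1}-\frac{\Delta_0}u\Big)w\;,
\end{equation}
or equivalently $L_mw=(L_0+m\Delta_1-\Delta_0)w$ for $m>0$. In an
irreducible Verma module, relations which fix the action of all positive
modes determine a state from its highest weight component.

\subsection{Ramond blocks}

The product of R fields of momenta $x_z$ and $x_0$ gives two $T$-chains
$w_0,w_1$ in $\cM$ of weights $(h_z,h_0)$. The state $w_j$ has parity
$j$, and \cite{GW,HJS,BM}
\begin{equation}
\sqrt{u(u-1)}\,G(u)\,w_j\simeq
\Big(\frac{\lambda_z}{u-1}-(-1)^j\frac{\lambda_0}u\Big)w_{1-j}\;.
\label{eq:Rchain}
\end{equation}
We normalise $w_e=\ket x+\ldots$, so that
$\bra xG_{1/2}\ket{w_{1-e}}=\lambda_z+(-1)^e\lambda_0$. With $w'_j$
defined in the same way from $(x_1,x_\infty)$, the blocks are
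\begin{equation}
F=\pmatrix{F_0\cr F_1}\;,\qquad
F_j(z)=z^{-h_z-h_0}\,\bra{w'_j}z^{L_0}\ket{w_j}\;.
\end{equation}
For $e=0$ these are the even and odd blocks of \cite{GW} with
$\epsilon=\epsilon'=+$. For $e=1$ they are the odd and even blocks with
$\epsilon=\epsilon'=-$. The remaining blocks are obtained by reversing
the sign of $x_\infty$.

\subsection{NS blocks}

The product of two NS primary fields is a $T$-chain $\omega$ for which
$\omega^1=G_r\omega$ is independent of $r\geq\half$. We call it an NS
chain, and normalise it so that whichever of $\omega,\omega^1$ has parity
$e$ begins with $\ket x$. Put $\omega^0=G_{-1/2}\omega-\omega^1$. For
$\xi=0,1$, the state $\omega^\xi$ describes the superpartner of the field
at $\xi$, and is a $T$-chain with $\Delta_\xi$ raised by $\half$. Using
$G_r\omega^1=L_{2r}\omega$ we have
\begin{equation}
\fl
G(u)\,\omega\simeq\frac{\omega^1}{u-1}+\frac{\omega^0}u\;,\qquad
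G(u)\,\omega^\xi\simeq\frac{2\Delta_\xi\,\omega}{(u-\xi)^2}
+\hbox{simple poles at $0$ and $1$}\;.
\label{eq:NSchain}
\end{equation}
From now on $\omega$ is the even NS chain of weights $(h(y_z),h(y_0))$
and $\omega'$ is the odd NS chain of weights $(h(y_1),h(y_\infty))$. We
shall need the two blocks
\begin{equation}
\cB_+=\bra{\omega'^1}z^{L_0}\ket\omega\;,\qquad
\cB_-=-\bra{\omega'^0}z^{L_0}\ket\omega\;,
\end{equation}
which have a single superpartner, at $1$ and at $\infty$ respectively.

\section{Singular vector decoupling}

Let $x_0=p-qt$ and let $x_z$ be generic. We use the standard fusion rule
\cite{SoSt,MSS,Such}: the vector $\chi$ decouples from the operator
product exactly when, up to the sign of $x$,
\begin{equation}
x=x_z+(p-1-2k)-(q-1-2l)\,t\;,\qquad e\equiv k+l \pmod 2\;,
\label{eq:fusion}
\end{equation}
with $0\leq k<p$ and $0\leq l<q$. To match sign conventions, note that
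$k=l=0$ is the unscreened product of free-field vertex operators, which
has $e=0$. We write $F^{kl}$ for the blocks in these $pq$ channels.

To find the equation they satisfy, let $F(v)$ be the block with a
descendant $v$ of weight $h_v$ at the origin. The contour arguments of
\cite{GW} apply to any $v$. They give
\begin{equation}
F(L_{-1}v)=\big[(z-1)\partial_z+h_1+h_z+h_v-h_\infty\big]F(v)\;,
\end{equation}
and show that, for $m\geq2$, the combination
$zL_{-m}-(1+z)L_{1-m}+L_{2-m}$ multiplies $F(v)$ by a Laurent polynomial
in $z$. For the supercurrent, write $\sqrt{(1-u)(1-u/z)}=\sum_nc_nu^n$
and integrate $G(u)$ against $u^{1/2-m}$ times this function. The
residues are given by \eref{eq:Rchain}, and for $m\geq1$ we find
\begin{equation}
\fl
\sum_{n\geq0}c_nF(G_{n-m}v)=
\Big[\,i\sqrt{\tfrac{1-z}z}\,\lambda_1\sigma^2
-\frac{\sqrt{1-z}}{z^m}\,\lambda_z\sigma^3
-\frac{\delta_{m,1}}{\sqrt z}\,\lambda_\infty\sigma^1\Big]F(v)\;,
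\end{equation}
where $\sigma^i$ are the Pauli matrices. None of these relations depends
on $x$ or $e$.

Put $z=\sin^2\theta$ and $\cR=\mathbb{C}[z,z^{-1},(1-z)^{-1}]$. The
coefficients above lie in
\begin{equation}
\cA=\cR+\cR\sin\theta\,\sigma^1+\cR\sin\theta\cos\theta\,\sigma^2
+\cR\cos\theta\,\sigma^3\;,
\end{equation}
which is closed under products and under $\partial_z$. Every negative
mode other than $L_{-1}$ is removed without a derivative. By induction,
$F(v)$ for $v$ of level $n$ is a differential operator of order at most
$n$ applied to $F$, and only $L_{-1}^n$ contributes at order $n$. The
condition $F(\chi)=0$ therefore reads
\begin{equation}
\partial_z^{\,d}F+\sum_{j<d}C_j(z)\,\partial_z^{\,j}F=0\;,\qquad
C_j\in\cA\;.
\label{eq:ode}
\end{equation}
For $(p,q)=(1,2)$ this is the equation of \cite{GW} with $\eta=1$,
conjugated by $\sigma^3$. In general it has $2d=pq$ independent
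solutions. The $F^{kl}$ have distinct exponents at $z=0$, so they form a
basis.

\section{Adding the Ising model}

Let $\psi$ be a free fermion, with $\{\psi_r,\psi_s\}=\delta_{r+s,0}$ and
stress tensor $T^\psi$. The product of two spin fields gives
$T^\psi$-chains of weights $(\frac1{16},\frac1{16})$,
\begin{equation}
s_0=\ket0+\ldots\;,\qquad s_1=\tfrac1{\sqrt2}\psi_{-1/2}\ket0+\ldots\;.
\end{equation}
The matrix elements of $\sqrt{u(u-1)}\,\psi(u)s_j$ are polynomials, and
\begin{equation}
\fl
\sqrt{u(u-1)}\,\psi(u)s_j\Big|_{u=1}=\frac{s_{1-j}}{\sqrt2}\;,\qquad
\sqrt{u(u-1)}\,\psi(u)s_j\Big|_{u=0}=-(-1)^j\frac{s_{1-j}}{\sqrt2}\;.
\label{eq:Ichain}
\end{equation}
The four-spin blocks are \cite{BPZ,GW}
\begin{equation}
\fl
\bra{s_j}z^{L_0}\ket{s_j}=(1-z)^{-1/8}I_j\;,\qquad
I_0=\cos(\theta/2)\;,\quad I_1=\sin(\theta/2)\;.
\label{eq:Iblocks}
\end{equation}

Let $\cH$ be the ordinary tensor product of $\cM$ with the NS Fock space
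of $\psi$, with the product bilinear form and total parity $(-1)^F$. The
field $f=\psi\,(-1)^F$ anticommutes with $G$, and $X=Gf$ acts on even
states as $G\otimes\psi$. We use the following result
\cite{CPSS,Lash,BBFLT}. The fields
\begin{equation}
T^{(1)}=\frac{T+(2t-1)T^\psi+\sqrt t\,X}{1+t}\;,\qquad
T^{(2)}=T+T^\psi-T^{(1)}
\label{eq:T12}
\end{equation}
generate commuting Virasoro algebras, with
$c^{(2)}-1=t(c^{(1)}-1)=-3\rho^2/(1+t)$. For generic $x$, $\cH$ is an
orthogonal sum over $n\in\mathbb{Z}$ of products of two irreducible Verma
modules. The highest weight vector $v_n$ of the $n$th summand has parity
$n+e$ and, with $P=(x,n)$, weights
\begin{equation}
\fl
\Delta^{(1)}(P)=\frac{h(x)+\half n(x+tn)}{1+t}\;,\qquad
\Delta^{(2)}(P)=h(x)+\half n^2-\Delta^{(1)}(P)\;.
\label{eq:Deltas}
\end{equation}
We use these formulae for half-integer $n$ as well. Each
$\Delta^{(i)}-(c^{(i)}-1)/24$ is a constant multiple of $\mu_i^2$, where
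\begin{equation}
\mu_1(P)=\frac{2tn+x}{2(1+t)}\;,\qquad \mu_2(P)=\frac{2n-x}{2(1+t)}
\end{equation}
are linear in $P$.

\subsection{Double chains}

We call an even state $W$ a double chain of type $(P_1,P_0)$ if it has
two properties. It must be a $T^{(i)}$-chain of weights
$(\Delta^{(i)}(P_1),\Delta^{(i)}(P_0))$ for $i=1,2$, and the matrix
elements of $f(u)W$ must be rational in $u$, up to a possible factor
$\sqrt{u(u-1)}$. We need three families. Each is evidently a chain for
$T+T^\psi$ and has the second property, so only $T^{(1)}$ has to be
checked.

The first family is
\begin{equation}
\fl
W_\pm=w_0\otimes s_0\pm w_1\otimes s_1\;,\qquad
\hbox{of type }\big((x_z,\pm\half),(x_0,\mp\half)\big)\;.
\end{equation}
Indeed \eref{eq:Rchain} and \eref{eq:Ichain} give
\begin{equation}
\fl
u(u-1)X(u)\,w_j\otimes s_j\simeq\frac1{\sqrt2}
\Big(\frac{\lambda_z}{u-1}+\frac{\lambda_0}u\Big)
w_{1-j}\otimes s_{1-j}\;,
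\end{equation}
so that the double poles of $(1+t)T^{(1)}$ have coefficients
$h(x_z)+\frac t8\pm\frac14x_z$ and $h(x_0)+\frac t8\mp\frac14x_0$, as
\eref{eq:Deltas} requires. We define $W'_\pm$ likewise from $w'_j$.

The second is
\begin{equation}
\Omega=\omega\otimes\ket0\;,\qquad
\hbox{of type }\big((y_z,0),(y_0,0)\big)\;,
\end{equation}
on which $X(u)$ has only simple poles.

For the third, let $(\xi,y)$ be $(1,y_1)$ or $(0,y_\infty)$ and consider
the states $\omega'^\xi\otimes\ket0$ and $\omega'\otimes\psi(\xi)\ket0$.
By \eref{eq:NSchain}, $X(u)$ has only a simple pole on them at $1-\xi$.
The double pole of $(1+t)T^{(1)}$ at $\xi$ acts on their span by
\begin{equation}
\pmatrix{h(y)+\half&\sqrt t\cr 2\sqrt t\,h(y)&h(y)+t-\half}\;.
\label{eq:2x2}
\end{equation}
The eigenvector with eigenvalue $h(y)+\half(y+t)$ is
\begin{equation}
\Omega^\xi=\omega'^\xi\otimes\ket0
+\frac{y-\rho}{2\sqrt t}\;\omega'\otimes\psi(\xi)\ket0\;.
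\end{equation}
Thus $\Omega'_+=\Omega^1$ has type $((y_1,1),(y_\infty,0))$, and
$\Omega'_-=-\Omega^0$ has type $((y_1,0),(y_\infty,1))$.

\subsection{Overlaps}

A double chain is determined by its overlaps
$\ell_n(W)=\langle v_n|W\rangle$ with $n\equiv e$. For $e=0$ we take
$v_0=\ket x\otimes\ket0$, and then $\ell_0=1$ for each of $W_\pm$,
$W'_\pm$, $\Omega$ and $\Omega'_\pm$. For $e=1$, the operator
$(1+t)L^{(1)}_0$ acts at level $\half$ by \eref{eq:2x2} with $y=x$, so
\begin{equation}
v_1=G_{-1/2}\ket x\otimes\ket0
+\frac{x-\rho}{2\sqrt t}\,\ket x\otimes\psi_{-1/2}\ket0\;.
\end{equation}
The chain relations then give
\begin{eqnarray}
\fl
\ell_1(W_\pm)=\frac{x_z-x_0\pm(x-\rho)}{\sqrt{8t}}\;,\qquad
&\ell_1(\Omega)=1\;,
\nonumber\\
\fl
\ell_1(\Omega'_+)=\frac{(x-\rho+y_1)^2-y_\infty^2}{8t}\;,\qquad
&\ell_1(\Omega'_-)=\frac{y_1^2-(x-\rho+y_\infty)^2}{8t}\;.
\label{eq:l1}
\end{eqnarray}

The other overlaps follow from the degeneracy of $f$, a method used for
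NS fields in \cite{BS}. The state $\ket f=f_{-1/2}\ket0$ is primary for
both Virasoro algebras, with weights $(2t-1)/(2+2t)$ and $(2-t)/(2+2t)$.
A direct calculation from \eref{eq:T12} gives
\begin{equation}
\fl
(L^{(1)}_{-1})^2\ket f=\frac{2t}{1+t}L^{(1)}_{-2}\ket f\;,\qquad
(L^{(2)}_{-1})^2\ket f=\frac{2}{1+t}L^{(2)}_{-2}\ket f\;.
\end{equation}
By the fusion rules of \cite{BPZ}, $f$ maps the $n$th summand of $\cH$
only to the summands $n\pm1$.

Both of these maps are non-zero. Otherwise the summands on one side of
some $n$ would form a subspace preserved by $f$ and the $T^{(i)}$. It
would also be preserved by $G$, since $G_{m+r}$ is a combination of
$[L^{(1)}_m,f_r]$ and $f_{m+r}$. This is impossible because $\cH$ is
irreducible under $G$ and $f$.

Let $W$ have type $(P_1,P_0)$ with generic momenta, and let $P=(x,n)$
with $n\not\equiv e$. Then
\begin{equation}
\bra{v_n}f(u)\ket W=\sum_{\epsilon=\pm1}\gamma_{n,\epsilon}\,
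\ell_{n+\epsilon}(W)\,H^{(1)}_\epsilon(u)H^{(2)}_\epsilon(u)\;,
\label{eq:fW}
\end{equation}
where the $\gamma_{n,\epsilon}$ are non-zero and independent of $W$. The
Virasoro block $H^{(i)}_\epsilon$ solves the hypergeometric equation with
exponents
\begin{equation}
\fl
\eta_i\pm\mu_i(P_0)\hbox{ at }0\;,\qquad
\eta_i\pm\mu_i(P_1)\hbox{ at }1\;,\qquad
\half-2\eta_i\pm\mu_i(P)\hbox{ at }\infty\;,
\end{equation}
where $\eta_1=-\eta_2=\rho/(2+2t)$. It is the normalised solution at
$\infty$ with the sign $\epsilon$. By Gauss's formula, the coefficient of
$(u-1)^{\eta_i\mp\mu_i(P_1)}$ in it is
\begin{equation}
\frac{\Gamma(1+2\epsilon\mu_i(P))\;\Gamma(\pm2\mu_i(P_1))}
{\prod_{S}\Gamma\big(\half+\epsilon\mu_i(P)\pm\mu_i(S)\big)}\;,
\end{equation}
where $S$ runs over $P_1+P_0$ and $P_1-P_0$.

The left side of \eref{eq:fW} contains only integer or half-integer
powers of $u-1$. The power $\mu_2(P_1)-\mu_1(P_1)$ must therefore cancel
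between the two terms on the right. This gives
\begin{equation}
\ell_{n+1}(W)=\kappa_n\;g_n(P_1+P_0)\,g_n(P_1-P_0)\;\ell_{n-1}(W)\;,
\label{eq:rec}
\end{equation}
where $\kappa_n$ is non-zero and independent of $W$, and
\begin{equation}
g_n(S)=\frac{\Gamma(\half+\mu_1(P+S))\;\Gamma(\half+\mu_2(P-S))}
{\Gamma(\half-\mu_1(P-S))\;\Gamma(\half-\mu_2(P+S))}\;.
\end{equation}
What matters is that the same recursion holds for R and NS chains, and
that it factorises over $P_1\pm P_0$.

\section{Ramond blocks as NS blocks}

Take double chains $W$ and $W'$ of types $(P_z,P_0)$ and
$(P_1,P_\infty)$. The decomposition of $\cH$ gives
\begin{equation}
\bra{W'}z^{L_0}\ket W=\sum_{n\equiv e}
\frac{\ell_n(W')\,\ell_n(W)}{\langle v_n|v_n\rangle}\,
z^{h(x)+n^2/2}\,\cV^{(1)}_n(z)\,\cV^{(2)}_n(z)\;,
\label{eq:sum}
\end{equation}
where $L_0$ is now the total weight and $\cV^{(i)}_n=1+O(z)$ are Virasoro
blocks.

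These have a symmetry, sometimes called Regge symmetry. Write the
external weights as $\Delta_\alpha=(c-1)/24+\nu\mu_\alpha^2$ for a
constant $\nu$. Then, at fixed $c$ and intermediate weight,
$(1-z)^{\Delta_z+\Delta_1}\cV(z)$ is a symmetric function of the four
numbers $\mu_z\pm\mu_0$, $\mu_1\pm\mu_\infty$. This is the symmetry in
the four masses of the formula of \cite{AGT}, which was proved in
\cite{AFLT}; see also \cite{Eber}. Since the $\mu_i$ are linear,
permuting the four labels $P_z\pm P_0$, $P_1\pm P_\infty$ applies this
symmetry to both blocks in \eref{eq:sum} at once.

For the pair $(W'_\pm,W_+)$ the four labels are
\begin{equation}
\fl
(x_z+x_0,0)\;,\quad(x_z-x_0,1)\;,\quad
(x_1+x_\infty,0)\;,\quad(x_1-x_\infty,\pm1)\;,
\end{equation}
and for the pair $(\Omega'_\pm,\Omega)$ they are
\begin{equation}
\fl
(y_z+y_0,0)\;,\quad(y_z-y_0,0)\;,\quad
(y_1+y_\infty,1)\;,\quad(y_1-y_\infty,\pm1)\;.
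\end{equation}
The two lists differ by a transposition if we choose
\begin{eqnarray}
y_z+y_0=x_z+x_0\;,\qquad &y_z-y_0=x_1+x_\infty\;,\nonumber\\
y_1+y_\infty=x_z-x_0\;,\qquad &y_1-y_\infty=x_1-x_\infty\;.
\label{eq:y}
\end{eqnarray}

With this choice, \eref{eq:rec} shows that the sequences
$\ell_n(W'_\pm)\ell_n(W_+)$ and $\ell_n(\Omega'_\pm)\ell_n(\Omega)$ obey
the same recursion, whose coefficients are finite and non-zero for
generic momenta. They also agree at $n=e$. For $e=0$ both equal $1$, and
for $e=1$ equation \eref{eq:l1} shows that both equal
\begin{equation}
\frac{(x-\rho+x_z-x_0)\,\big(x_1-x_\infty\pm(x-\rho)\big)}{8t}\;.
\end{equation}
Hence they agree for all $n$.

The two sums \eref{eq:sum} are therefore equal term by term, once each is
multiplied by $1-z$ raised to the total weight of the fields at $z$ and
$1$. For the first pair this weight is $h_z+h_1+\frac18$, and by
\eref{eq:Iblocks} the sum is
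$z^{h_0+h_z}(1-z)^{-1/8}(I_0F_0\pm I_1F_1)$. For the second pair the
weight is $h(y_z)+h(y_1)$, plus $\half$ for the upper sign, and the sum
is $\cB_\pm$. Solving for $F$ we obtain
\begin{equation}
F(z)=z^{-h_0-h_z}(1-z)^{h(y_z)+h(y_1)-h_z-h_1}\,
R(z)\pmatrix{\cB_+\cr\cB_-}\;,
\label{eq:RNS}
\end{equation}
where
\begin{equation}
R(z)=\frac12\pmatrix{\sqrt{1-z}\,/I_0&1/I_0\cr
\sqrt{1-z}\,/I_1&-1/I_1}\;.
\end{equation}
After the leading power of $z$ is removed, each series coefficient in
\eref{eq:RNS} is a polynomial in the external momenta. The identity thus
holds for all values of $x_0,x_z,x_1,x_\infty$.

\section{Exact solutions}

We return to $x_0=p-qt$, with the other three momenta generic. Equation
\eref{eq:y} gives
\begin{equation}
y_0+y_z-y_1-y_\infty=2(p-qt)\;.
\label{eq:neutral}
\end{equation}
The degeneracy of one R field has become a neutrality condition on the
four NS fields, so that $\cB_\pm$ can be computed in the NS Coulomb gas
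\cite{BKT}.

Take a free boson whose vertex operators obey
$V_a(u)V_{a'}(u')\sim(u-u')^{aa'}$, and a free fermion which we again
call $\psi$. Put $b_+=1/\sqrt t$, $b_-=-\sqrt t$ and $Q=b_++b_-$. In the
usual realisation $V_a$ has weight $\half a(a-Q)$, and
\begin{equation}
\fl
[G_r,V_a(u)]=a\,u^{r+1/2}\psi V_a(u)\;,\qquad
\bra aG_{1/2}=(a-Q)\bra a\psi_{1/2}\;.
\label{eq:free}
\end{equation}
The screening currents $\psi V_{b_\pm}$ commute with $L_m$ and
anticommute with $G_r$ up to total derivatives. We choose the charges
\begin{equation}
\fl
a_0=\frac{\rho-y_0}{2\sqrt t}\;,\quad
a_z=\frac{\rho-y_z}{2\sqrt t}\;,\quad
a_1=\frac{\rho+y_1}{2\sqrt t}\;,\quad
a_\infty=\frac{\rho+y_\infty}{2\sqrt t}\;,
\label{eq:charges}
\end{equation}
for which \eref{eq:neutral} reads
$\sum_\alpha a_\alpha+(p-1)b_++(q-1)b_-=Q$. There are thus $N=p+q-2$
screening variables $u_i$, an odd number. We give them charges $b_i=b_+$
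for $i<p$ and $b_i=b_-$ otherwise.

\subsection{The integrals}

For $0<z<1$ we define a cycle $\Gamma_{kl}$ in the manner of
\cite{Feld}. Let $k$ of the variables of charge $b_+$, and $l$ of those
of charge $b_-$, run over nested loops in $|u|\leq z$ based at $z$. Let
the others run over nested loops in $|u|\geq1$ based at $1$. Each loop
winds once round the origin. Different loops meet only at a base point,
and do so at non-zero angles.

The integrals below converge, and total derivatives integrate to zero,
when the real parts of $b_\pm a_z$ and $b_\pm a_1$ are large. This can be
arranged whenever $t\notin[0,\infty)$. If the variables near a base point
are ordered by their distance from it, the integrand becomes a smooth
function times powers of the largest distance and of the ratios of
successive distances. The integrals therefore continue meromorphically
in the parameters, and so do the identities between them.

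Let $S$ and $S'$ be the products of the inner and outer screening
charges, and let $\bra\out=\bra{Q-a_\infty}$. The state
$V_{a_z}(z)S\ket{a_0}$ lies in the Fock module of charge
$a_0+a_z+kb_++lb_-$. This charge is $(\rho-x)/2\sqrt t$ with $x$ as in
\eref{eq:fusion}, and since $x$ is generic the module is $\cM$. The state
is even because $e\equiv k+l$. By \eref{eq:free} and the uniqueness of
chains, it is a constant multiple of $z^{L_0-h(y_0)-h(y_z)}\omega$.

In the same way $\bra\out V_{a_1}(1)S'$ is odd, because $N$ is odd, and
is a multiple of $\bra{\omega'}$. Moving $G_{\mp1/2}$ to the left with
\eref{eq:free}, we find that the same multiples of $\bra{\omega'^1}$ and
$-\bra{\omega'^0}$ are, up to a common sign,
\begin{equation}
-a_1\bra\out\psi(1)V_{a_1}(1)S'\qquad\hbox{and}\qquad
a_\infty\bra\out\psi_{1/2}V_{a_1}(1)S'\;.
\end{equation}
Wick's theorem now shows that a common multiple of $\cB_\pm$ equals
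$z^{h(y_0)+h(y_z)+a_0a_z}(1-z)^{a_za_1}J^{kl}_\pm$, where
\begin{equation}
\fl
J^{kl}_\pm(z)=\int_{\Gamma_{kl}}\!\rmd^Nu\;\Pf_\pm(u)\,
\prod_{i<j}(u_i-u_j)^{b_ib_j}
\prod_iu_i^{b_ia_0}(u_i-z)^{b_ia_z}(u_i-1)^{b_ia_1}\;.
\label{eq:J}
\end{equation}
Here $\Pf_\pm$ is the Pfaffian of the antisymmetric matrix, indexed by
$0,\ldots,N$, whose $(i,j)$ entry is $1/(u_i-u_j)$ for $0<i<j$ and whose
$(0,j)$ entry is
\begin{equation}
\frac{a_1}{u_j-1}\quad\hbox{for }\Pf_+\;,\qquad
a_\infty\quad\hbox{for }\Pf_-\;.
\end{equation}

Substituting in \eref{eq:RNS} gives our first main result. For every
$(p,q)$, a basis of solutions of the null vector equation \eref{eq:ode}
is
\begin{equation}
\cN_{kl}\,F^{kl}(z)=z^\alpha(1-z)^\beta\,
R(z)\pmatrix{J^{kl}_+(z)\cr J^{kl}_-(z)}\;,
\label{eq:main}
\end{equation}
where $0\leq k<p$, $0\leq l<q$, the $\cN_{kl}$ are constants, and
\begin{equation}
\fl
\alpha=h(x_z+x_0-\rho)-h_z-h_0\;,\qquad
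\beta=h(x_\infty+x_0-\rho)-h_z-h_1\;.
\end{equation}
To complete the proof we must show that $\cN_{kl}\neq0$, which we do
next.

\subsection{A factorised descendant}

The two kinds of screening variable in \eref{eq:J} are coupled by the
Pfaffian and by the factors $(u_i-u_j)^{b_+b_-}=(u_i-u_j)^{-1}$. Consider
instead the correlator with primary fields at $0,z,1$ and with the state
\begin{equation}
\bra\out\psi_{1/2}\psi_{3/2}\cdots\psi_{N-1/2}
\label{eq:desc}
\end{equation}
at infinity. The fermions now give the Vandermonde determinant of all $N$
variables, which cancels the coupling. Up to a sign, the integral becomes
$Y_0^+Y_0^-$, where
\begin{equation}
\fl
Y^\pm_j=\int\!\rmd^mu\;E_j(u)\prod_{i<i'}(u_i-u_{i'})^{2\tau}
\prod_iu_i^A(u_i-z)^B(u_i-1)^C\;,\qquad 0\leq j\leq m\;.
\label{eq:Y}
\end{equation}
This integral runs over the variables of charge $b_\pm$, so that $m=p-1$
or $q-1$, and
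\begin{equation}
\tau=\half(1+b_\pm^2)\;,\qquad(A,B,C)=b_\pm\,(a_0,a_z,a_1)\;.
\label{eq:ABC}
\end{equation}
The function $E_j$ is the average of
$E_\Lambda=\prod_{i\in\Lambda}(1-1/u_i)$ over subsets $\Lambda$ of size
$j$. In particular $E_0=1$.

Since $y_\infty$ is generic, the state \eref{eq:desc} is obtained from
$\bra\out$ by a polynomial in the positive modes $L_n$, $G_r$ which is
odd in $G$. Commute these modes to the right until they annihilate
$\ket{a_0}$. What remains are derivatives, with respect to the two
positions, of the correlators with a single superpartner at $1$ or at
$z$. Scale invariance removes the derivatives in the first position, and
the $G_{1/2}$ Ward identity expresses the second correlator through
$J_\pm$. These steps hold for the integrands up to total derivatives, so
\begin{equation}
Y_0^+Y_0^-=D_+J_++D_-J_-\;,
\label{eq:YD}
\end{equation}
where $D_\pm$ are differential operators, with coefficients rational in
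$z$, which do not depend on the cycle.

On $\Gamma_{kl}$, rescaling the inner variables by $z$ shows that
$Y_0^+Y_0^-$ begins with a power of $z$ whose exponent is
$(kb_++lb_-)(a_0+a_z)$ plus a function of $k,l,t$. Its coefficient is a
product of four Selberg integrals over loops. This coefficient is
analytic in the parameters in the domain of convergence. It does not
vanish identically, since at $t=-1$ we have $\tau=0$ and it reduces to a
product of beta integrals. For generic parameters the $pq$ functions
$Y_0^+Y_0^-$ are therefore non-zero, and they are linearly independent
because their exponents differ. By \eref{eq:YD}, $J^{kl}_+$ and
$J^{kl}_-$ cannot both vanish. Hence $\cN_{kl}\neq0$.

\section{The first order equation}

The integrals \eref{eq:Y} satisfy a Fuchsian system of a kind known from
the theory of Selberg integrals \cite{FR}. We derive it in the form that
we need. In the term containing $E_\Lambda$, add to $\partial_z$ the
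total derivative
\begin{equation}
\frac1z\sum_{i\in\Lambda}\partial_i\,u_i
+\frac1{z-1}\sum_{i\notin\Lambda}\partial_i\,(u_i-1)\;,
\end{equation}
acting on the whole integrand. The poles at $u_i=z$ cancel. In the
coefficient of $1/z$, the factor $E_\Lambda$ is replaced by
\begin{equation}
\fl
j\big(A+B+(j-1)\tau\big)E_\Lambda
+(C+1)\sum_{i\in\Lambda}E_{\Lambda\setminus i}
+2\tau\sum_{i\in\Lambda,\;i'\notin\Lambda}
\frac{u_i-1}{u_i-u_{i'}}\,E_{\Lambda\setminus i}\;.
\end{equation}
When we sum over $\Lambda$, each term of the last sum pairs with the one
in which $i$ and $i'$ are exchanged, and the two fractions add up to $1$.
The coefficient of $1/(z-1)$ is treated in the same way. We find
$\partial_zY^\pm=\big(K^0_\pm/z+K^1_\pm/(z-1)\big)Y^\pm$, where the only
non-zero matrix entries are
\begin{eqnarray}
\fl
K^0_{j,j}=j\big(A+B+(j-1)\tau\big)\;,\quad
&K^0_{j,j-1}=j\big(C+1+(m-j)\tau\big)\;,\nonumber\\
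\fl
K^1_{j,j}=(m-j)\big(B+C+1+(m-j-1)\tau\big)\;,\quad
&K^1_{j,j+1}=(m-j)(A+j\tau)\;.
\label{eq:K}
\end{eqnarray}
The vector $Y=Y^+\otimes Y^-$, with $pq$ components, therefore satisfies
\begin{equation}
\frac{\rmd Y}{\rmd z}=
\left[\frac{K^0_+\otimes1+1\otimes K^0_-}{z}
+\frac{K^1_+\otimes1+1\otimes K^1_-}{z-1}\right]Y\;.
\label{eq:fuchs}
\end{equation}

We now compare this with \eref{eq:ode}. Substituting
$F=z^\alpha(1-z)^\beta RJ$ in that equation gives a monic equation of
order $d$ for $J=(J_+,J_-)$, which is regular for $z\neq0,1$. Its
coefficients are rational. To see this, note that monodromy round $0$
and $1$ acts by $\theta\to-\theta$ and $\theta\to\pi-\theta$. These maps
conjugate every element of $\cA$ by $\sigma^3$ and $\sigma^1$
respectively, and they send $R$ to $\sigma^3R$ and $-\sigma^1R$. The
coefficients are thus both algebraic and single-valued.

Let ${\bf J}=(J,\partial_zJ,\ldots,\partial_z^{d-1}J)$, and let $Z$ be
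the vector formed from $Y_0^+Y_0^-$ and its first $pq-1$ derivatives.
Equation \eref{eq:YD} and the equation for $J$ give $Z=M_1{\bf J}$, while
\eref{eq:fuchs} gives $Z=M_2Y$. Here $M_1$ and $M_2$ are rational
$pq\times pq$ matrices independent of the cycle. We showed above that the
$pq$ cycles give linearly independent functions $Y_0^+Y_0^-$. Their
Wronskian is non-zero, so $M_1$ and $M_2$ are invertible. The matrix
$M=M_1^{-1}M_2$ is the ratio of fundamental matrices of two systems which
are regular for $z\neq0,1$, so neither $M$ nor $M^{-1}$ has a pole there.

This gives our second main result: there is a matrix $M$ such that
\begin{equation}
{\bf J}=M(z)\,Y\;,\qquad M\in GL_{pq}(\cR)\;,
\label{eq:gauge}
\end{equation}
takes the solutions of the first order system \eref{eq:fuchs}
bijectively to those of the $(p,q)$ null vector equation. In particular,
once the elementary factor $z^\alpha(1-z)^\beta R$ is removed, the
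monodromy matrices of the solutions \eref{eq:main} are tensor products of
a $p\times p$ and a $q\times q$ matrix belonging to Selberg integrals.
This product structure is what the coset construction of \cite{CPSS}
leads one to expect.

\subsection{Indicial equations}

As a check, the residue of \eref{eq:fuchs} at $z=0$ is triangular, with
eigenvalues $(K^0_+)_{k,k}+(K^0_-)_{l,l}$. Using $b_+b_-=-1$ and
$b_\pm(b_\pm-Q)=1$, we find that
\begin{equation}
\fl
\alpha+(K^0_+)_{k,k}+(K^0_-)_{l,l}
=h(x)-h_z-h_0+\half(k+l)(k+l-2)\;,
\end{equation}
with $x$ as in \eref{eq:fusion}. Modulo integers this is
$h(x)-h_z-h_0+\half e$, which is the exponent of $I_0F_0\pm I_1F_1$ in
that channel.

\section{Solutions known by other methods}

\subsection{The $(1,2)$ representation}

Here $N=1$ and \eref{eq:J} is Euler's integral. For example,
\begin{equation}
F^{00}=z^\alpha(1-z)^\beta R(z)
\pmatrix{{}_2F_1(\nu_1,\nu_2+1;\nu_3;z)\cr{}_2F_1(\nu_1,\nu_2;\nu_3;z)}\;,
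\end{equation}
with
\begin{equation}
\fl
\nu_1=\frac{1-x_z-x_1-x_\infty}4\;,\qquad
\nu_2=\frac{x_1-x_z-x_\infty-1}4\;,\qquad
\nu_3=\frac{1-x_z}2\;.
\end{equation}
This is the case treated in \cite{FH}, and solved for
$\lambda_1=\lambda_\infty$ in \cite{GW}. A single integration by parts
gives \eref{eq:gauge} explicitly:
\begin{equation}
(1-z)J_+=(a_\infty+a_0z)\,Y^-_0-a_0z\,Y^-_1\;,\qquad
J_-=a_\infty Y^-_0\;.
\end{equation}

\subsection{$SM(3,5)$}

In the tricritical Ising model take $t=3/5$, $x_0=x_\infty=-1/5$ and
$x_z=x_1=-7/5$, so that the external weights are $3/80$ and $7/16$. The
channel $(k,l)=(0,1)$ has $h(x)=1/10$, and
$(A,B,C)=(-\frac15,-1,\frac25)$. As $B\to-1$ the integrals have a pole,
which is absorbed in $\cN_{01}$. The residue is proportional to the rest
of the integrand at $u=z$, and we obtain
\begin{equation}
F^{01}=\frac{z^{1/8}}{2(1-z)^{7/8}}
\pmatrix{(2+\sqrt{1-z})/I_0\cr(2-\sqrt{1-z})/I_1}\;.
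\end{equation}
Its components have the expansions
\begin{equation}
\fl
F_0=\frac32z^{1/8}\Big(1+\frac{5z}6+\frac{149z^2}{192}+\ldots\Big)\;,
\qquad
F_1=z^{-3/8}\Big(1+\frac{5z}4+\frac{75z^2}{64}+\ldots\Big)\;.
\end{equation}
These agree with the series given in \cite{GW}, where the odd block is
normalised to have leading coefficient $1$.

\section{Conclusions}

We have shown that blocks of four Ramond fields are algebraic
combinations of two NS blocks. This solves the null vector equation of
every degenerate R representation by the integrals \eref{eq:main}, and
reduces it to the first order system \eref{eq:fuchs}.

There are two limitations. First, the results are proved for generic
parameters. They extend to special values whenever the limit exists, as
in the last example, but we have not classified the cases in which
solutions coincide and logarithms appear. Secondly, although the
solutions \eref{eq:main} and the system \eref{eq:fuchs} are explicit for
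all $(p,q)$, we do not have a general closed formula for the matrix $M$
which relates them.

The recursion \eref{eq:rec} applies equally to blocks with two R and two
NS fields, so these should be accessible in the same way. The
factorisation of the monodromy may also help in finding the boundary
structure constants of the superconformal minimal models, the application
proposed in \cite{GW}.

\section*{References}

\begin{thebibliography}{99}

\bibitem{BPZ} Belavin A A, Polyakov A M and Zamolodchikov A B 1984
{\it Nucl.\ Phys.} B {\bf 241} 333

\bibitem{DF} Dotsenko V S and Fateev V A 1984
{\it Nucl.\ Phys.} B {\bf 240} 312

\bibitem{FL} Fateev V A and Litvinov A V, Multipoint correlation
functions in Liouville field theory and minimal Liouville gravity,
arXiv:0707.1664

\bibitem{FQS} Friedan D, Qiu Z and Shenker S 1985
{\it Phys.\ Lett.} B {\bf 151} 37

\bibitem{BKT} Bershadsky M A, Knizhnik V G and Teitelman M G 1985
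{\it Phys.\ Lett.} B {\bf 151} 31

\bibitem{Pog} Poghossian R H, Structure constants in the $N{=}1$
super-Liouville field theory, hep-th/9607120

\bibitem{FH} Fukuda T and Hosomichi K, Super Liouville theory with
boundary, hep-th/0202032

\bibitem{GW} Giokas P and Watts G M T, Differential equations from null
vectors of the Ramond algebra, arXiv:0812.3108

\bibitem{MSS} Mussardo G, Sotkov G and Stanishkov M 1987
{\it Phys.\ Lett.} B {\bf 195} 397; 1988 {\it Nucl.\ Phys.} B {\bf 305} 69

\bibitem{HJS} Hadasz L, Jask\'olski Z and Suchanek P, Elliptic recurrence
representation of the $N{=}1$ superconformal blocks in the Ramond sector,
arXiv:0810.1203

\bibitem{Such} Suchanek P, Elliptic recursion for 4-point superconformal
blocks and bootstrap in $N{=}1$ SLFT, arXiv:1012.2974

\bibitem{BM} Belavin A and Mukhametzhanov B, $N{=}1$ superconformal
blocks with Ramond fields from AGT correspondence, arXiv:1210.7454

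\bibitem{CWYZ} Christian S, Wang Y, Yin X and Zhang Y, All-genus 2D
${\cal N}{=}1$ superconformal blocks, arXiv:2611.21725

\bibitem{CPSS} Crnkovi\'c \v C, Paunov R, Sotkov G M and Stanishkov M
1990 {\it Nucl.\ Phys.} B {\bf 336} 637

\bibitem{Lash} Lashkevich M Yu, Superconformal 2D minimal models and an
unusual coset construction, hep-th/9301093

\bibitem{BBFLT} Belavin A A, Bershtein M A, Feigin B L, Litvinov A V and
Tarnopolsky G M, Instanton moduli spaces and bases in coset conformal
field theory, arXiv:1111.2803

\bibitem{SS} Schomerus V and Suchanek P, Liouville's imaginary shadow,
arXiv:1210.1856

\bibitem{Dorr} D\"orrzapf M, Highest weight representations of the
$N{=}1$ Ramond algebra, hep-th/9905150

\bibitem{SoSt} Sotkov G M and Stanishkov M S 1986
{\it Phys.\ Lett.} B {\bf 177} 361

\bibitem{BS} Bershtein M A and Shchechkin A I, Bilinear equations on
Painlev\'e $\tau$ functions from CFT, arXiv:1406.3008

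\bibitem{AGT} Alday L F, Gaiotto D and Tachikawa Y, Liouville correlation
functions from four-dimensional gauge theories, arXiv:0906.3219

\bibitem{AFLT} Alba V A, Fateev V A, Litvinov A V and Tarnopolsky G M, On
combinatorial expansion of the conformal blocks arising from AGT
conjecture, arXiv:1012.1312

\bibitem{Eber} Eberhardt L, Notes on crossing transformations of Virasoro
conformal blocks, arXiv:2309.11540, appendix A.4

\bibitem{Feld} Felder G 1989 {\it Nucl.\ Phys.} B {\bf 317} 215

\bibitem{FR} Forrester P J and Rains E M, A Fuchsian matrix differential
equation for Selberg correlation integrals, arXiv:1011.1654

\end{thebibliography}

\end{document}
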